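# The self-tuning property of the least squares linear-quadratic regulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the certainty equivalence regulator of a scalar linear-quadratic Gaussian system whose two coefficients are estimated by least squares, with no added excitation and no bias in the estimator. We show that the frequency of the updates decides whether it is asymptotically optimal. For Lebesgue almost every system, the gain converges almost surely to a suboptimal value if the gaps between updates are bounded. It converges almost surely to the optimal value if the gaps tend to infinity, however slowly, and at most exponentially fast. When the number of updates up to time $T$ is of order $T^{\vartheta}$, $0<\vartheta\le1$, the upper growth exponent of the regret is exactly $(1+\vartheta)/2$.

**Keywords:** adaptive control; certainty equivalence; closed-loop identification; least squares; regret

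## 1. Introduction

Self-tuning regulators go back to Åström and Wittenmark [2]. Such a regulator estimates the coefficients of a system by least squares, and applies the feedback that would be optimal if the estimates were exact. Formally, consider the system

$$x_{t+1}=ax_t+bu_t+w_{t+1},\qquad t\ge0, \tag{1}$$

where $x_0$ is fixed, the $w_t$ are independent standard normal variables and $\theta=(a,b)$ is unknown. We write $\mathbb P_\theta$ for the corresponding law. The cost at time $t$ is $x_t^2+u_t^2$. Other positive weights and other noise variances reduce to these by rescaling $x$ and $u$.

If $|a+bK|<1$, the feedback $u_t=Kx_t$ has average cost

$$\Gamma_\theta(K)=\frac{1+K^2}{1-(a+bK)^2}.$$

Such a gain $K$ exists exactly when $\theta$ belongs to $\mathcal D=\mathbb R^2\setminus\{b=0,\ |a|\ge1\}$. In that case $\Gamma_\theta$ has a unique minimizer $\kappa(\theta)$. We put $K^*=\kappa(\theta)$ and $\Gamma^*=\Gamma_\theta(K^*)$, and define the regret by

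$$\operatorname{Reg}(T)=\sum_{t<T}(x_t^2+u_t^2)-T\Gamma^*.$$

**Definition 1.** Fix $\theta_0=(a_0,b_0)$ with $b_0\ne0$, a positive definite matrix $R_0$, and integers $0=t_0<t_1<\cdots$ with gaps $\ell_k=t_{k+1}-t_k$. With $\phi_t=(x_t,u_t)^\top$, let

$$R(t)=R_0+\sum_{s<t}\phi_s\phi_s^\top,\qquad \hat\theta(t)=R(t)^{-1}\Big(R_0\theta_0+\sum_{s<t}\phi_sx_{s+1}\Big). \tag{2}$$

Write $R_k=R(t_k)$ and $\theta_k=(a_k,b_k)=\hat\theta(t_k)$. The *least squares regulator* is

$$u_t=K_kx_t\quad\text{for } t_k\le t<t_{k+1},\qquad K_k=\kappa(\theta_k).$$

At each step, the estimate of $b$ either stays unchanged or has a continuous conditional law. Hence $b_k\ne0$ a.s., and the regulator is well defined. The classical choice is $t_k=k$.

For the minimum variance criterion, regulators of this kind are optimal under suitable conditions; see Guo and Chen [8]. Lin, Kumar and Seidman [14] asked whether the approach works for general cost criteria. The obstacle is the closed-loop identifiability problem of Borkar and Varaiya [3]. A constant gain $K$ reveals only $a+bK$, so every $\theta'=(a',b')$ satisfying

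$$a'+b'\kappa(\theta')=a+b\kappa(\theta')$$

is an equilibrium of the mean dynamics. These equilibria form a curve, and Polderman [16] showed that, generically, only $\theta'=\theta$ yields the optimal gain. The mean dynamics do not say whether the noise moves the estimate along the curve towards $\theta$. This is the question considered here.

Failure with positive probability is known in special cases. Kumar [11] gave an example with finitely many candidate systems. Lai and Robbins [13] and den Boer and Zwart [6] gave examples in static regression models. Sternby [19], Rootzén and Sternby [17] and Kumar [12] introduced the Bayesian embedding, which shows that least squares estimates converge for almost every $\theta$, though not necessarily to $\theta$. We use this embedding throughout.

The closest work to our negative result is that of Kaji, Kandori and Yamamoto [10]. They study the failure of learning in a linear regression whose regressor is a smooth function of the current beliefs. The characterization of complete learning through the precision of the slope, which we need in Proposition 3, has a counterpart in their Lemma 3.

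The known optimal regulators add something to Definition 1:

- a bias towards small costs, in Campi and Kumar [4] and Abbasi-Yadkori and Szepesvári [1];
- random excitation, in Faradonbeh, Tewari and Michailidis [7], Jedra and Proutiere [9] and Simchowitz and Foster [18];
- prior information that makes the optimal gain identifiable in closed loop, in [7], Liu [15] and Vignola, Zeilinger and Lee [20].

Several of these regulators update rarely, but their learning is secured by the added ingredient. To our knowledge, even for system (1), it was not known whether the regulator of Definition 1 is optimal with probability zero, one, or something in between.

We answer this question for almost every $\theta$. The classical regulator fails with probability one, and letting the gaps tend to infinity makes it succeed with probability one. The main results are stated in Section 2, after some facts on the optimal gain and on the limit of the estimates. Section 3 contains the proofs, and Section 4 applies the results to particular update times.

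## 2. Preliminaries and main results

### 2.1. The optimal gain and the limit of the estimates

For $\theta=(a,b)$ and $K\in\mathbb R$, put $z=a+ib$, $A=1+b^2-a^2$ and $f=a+bK$. Define

$$F(\theta,K)=K+f\,(b-aK)=K(1-f^2)+bf(1+K^2)=AK+ab(1-K^2). \tag{3}$$

**Lemma 2.** *Let $\theta\in\mathcal D$, $K=\kappa(\theta)$ and $f=a+bK$.*

*(i) We have $\kappa(\theta)=\tan\big(\tfrac12\arg(1-z^2)\big)$. In particular, $\kappa$ is real analytic on $\mathcal D$ and vanishes only when $ab=0$. Moreover, $F(\theta,K)=0$ and $\partial_KF(\theta,K)=|1-z^2|$.*

*(ii) We have $\nabla\kappa(\theta)\cdot(-K,1)=-f(1+K^2)/|1-z^2|$, and $f=0$ if and only if $a=0$.*

*(iii) If $a\ne0$, $\kappa(\theta')=K$ and $\theta'\cdot(1,K)=f$, then $\theta'=\theta$.*

Part (iii) is the scalar case of Polderman's result [16].

A positive definite matrix can be written uniquely as

$$R=\begin{pmatrix}S&S\bar K\\ S\bar K&S\bar K^2+J\end{pmatrix},\qquad S,J>0.$$

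Its determinant is $SJ$. With $e_1=(1,0)^\top$, its adjugate is

$$\operatorname{adj}R=S\,(-\bar K,1)^\top(-\bar K,1)+J\,e_1e_1^\top. \tag{4}$$

Let $S_k,\bar K_k,J_k$ be the parameters of $R_k$, and let $D_k=S_kJ_k$. Thus $\bar K_k$ is a weighted mean of the past gains, and $J_k$ measures the information collected about $b$. The sequence $J_k$ is non-decreasing, and we denote its limit by $J_\infty$.

Let $\mathbb P$ be the law under which $\theta$ is $N(\theta_0,R_0^{-1})$ and independent of the noise. By Fubini's theorem, an event has $\mathbb P$-probability one if and only if it has $\mathbb P_\theta$-probability one for Lebesgue almost every $\theta$. **From now on, "a.s." refers to $\mathbb P$.**

**Proposition 3.** *For any update times, the following hold a.s.*

*(i) The estimates $\theta_k$ converge to some $\theta_\infty=(a_\infty,b_\infty)\in\mathcal D$ with $a_\infty\neq0$. Both $K_k$ and $\bar K_k$ converge to $K_\infty=\kappa(\theta_\infty)$, and*
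$$a+bK_\infty=a_\infty+b_\infty K_\infty\in(-1,1).$$

*(ii) We have $\operatorname{Reg}(T)/T\to\Gamma_\theta(K_\infty)-\Gamma^*$.*

*(iii) If $J_\infty=\infty$, then $\theta_\infty=\theta$. If $J_\infty<\infty$, then $K_\infty\ne K^*$.*

### 2.2. Main results

**Theorem 4.** *For Lebesgue almost every $\theta$, the following hold $\mathbb P_\theta$-almost surely.*

*(i) If the gaps $\ell_k$ are bounded, then $K_\infty\ne K^*$, and $\operatorname{Reg}(T)/T$ has a strictly positive limit.*

*(ii) If $\ell_k\to\infty$ and $\log t_k=O(k)$, then $\theta_k\to\theta$ and $\operatorname{Reg}(T)=o(T)$.*

Among non-decreasing gaps of at most exponential growth, the regulator is therefore self-tuning if and only if the gaps are unbounded. The next theorem gives the exact cost of frequent updates. The notation $\asymp$ means that the ratio of the two sides is bounded above and below by positive constants.

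**Theorem 5.** *Let $\ell_k\asymp k^p$ with $p\ge0$. For Lebesgue almost every $\theta$, $\mathbb P_\theta$-almost surely,*

$$\liminf_{k\to\infty}\frac{\log J_k}{\log k}=\frac p2,\qquad \limsup_{T\to\infty}\frac{\log\max(\operatorname{Reg}(T),1)}{\log T}=\frac{p+2}{2p+2}.$$

Both theorems follow from two estimates on $J_k$. Let $v_k=(1,K_k)^\top$ and

$$\pi_k=v_k^\top R_k^{-1}v_k,\qquad G_k=\pi_k^{-1/2}(\theta-\theta_k)\cdot v_k.$$

Under $\mathbb P$, each $G_k$ is standard normal.

**Proposition 6.** *If the gaps are bounded, then $J_\infty<\infty$ a.s. If $\ell_k\asymp k^p$ with $p>0$, then for every $\varepsilon_0>0$, a.s., $J_k\le k^{p/2+\varepsilon_0}$ for infinitely many $k$.*

**Proposition 7.** *If $\ell_k\to\infty$, there is an a.s. finite random variable $C$ such that, for all $n\ge1$,*

$$\sum_{k<n}\log\frac{\sqrt{\ell_k}}{J_k}\le C\Big(n+\log t_n+\sum_{k<n}\log(1+G_k^2)\Big).$$

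The mechanism can be described informally. The increment $\theta_{k+1}-\theta_k$ is parallel to $d_k=(\operatorname{adj}R_k)v_k$. To first order, the gain changes only if

$$Z_k=\nabla\kappa(\theta_k)\cdot d_k$$

is non-zero. Roughly, $Z_{k+1}$ equals $Z_k$ times $1+c\,\omega\sqrt{\ell_k}/J_k$, where $\omega$ is centred noise. If $J_k\gg\sqrt{\ell_k}$, changes of sign are rare and the logarithm of this factor has negative mean. Then $Z_k$ contracts, and the gain freezes. If $J_k\ll\sqrt{\ell_k}$, then $Z_k$ changes sign often and expands, until the oscillations of the gain have increased $J_k$.

**Remark 8.** Our results concern a scalar state and Gaussian noise. As in [12], they leave out a Lebesgue null set of systems, which may depend on $x_0,\theta_0,R_0$ and the update times. We make no claim for $\theta$ in this set.

## 3. Proofs

**Proof of Lemma 2.** The set $\mathcal D$ is exactly the set where $1-z^2\notin(-\infty,0]$. Define $K$ by the formula in (i). Then $(1+iK)^2=\mu(1-z^2)$ with $\mu=(1+K^2)/|1-z^2|$, that is,

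$$1-K^2=\mu A,\qquad K=-\mu ab. \tag{5}$$

Hence $F(\theta,K)=0$ and $\partial_KF(\theta,K)=A-2abK=|1-z^2|>0$.

On the interval of stabilizing gains, $\Gamma_\theta'=2F/(1-f^2)^2$. If $b\neq0$, then $\Gamma_\theta$ tends to infinity at both ends of this interval. So any minimizer is a root of $F(\theta,\cdot)$ with non-negative slope. Since $F(\theta,\cdot)$ has degree at most two, $K$ is the only such root. If $b=0$, the minimizer is $0=K$. This proves (i).

On a line where $a+bK$ is constant, the second expression in (3) is affine in $b$, with slope $f(1+K^2)$. Implicit differentiation gives the formula in (ii). If $f=0$, then (3) gives $K=0$, so $a=0$. The converse follows from (i). Finally, an affine function with non-zero slope has only one zero, which gives (iii). ∎

We now collect the identities used in the remaining proofs. Let $U_k=K_k-\bar K_k$ and $V_k=S_kU_k$, and put

$$f_k=\theta_k\cdot v_k,\qquad s_k=\sum_{t_k\le t<t_{k+1}}x_t^2,\qquad I_k=\sum_{t_k\le t<t_{k+1}}x_t(x_{t+1}-f_kx_t).$$

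We have $R_{k+1}=R_k+s_kv_kv_k^\top$. Therefore $S_{k+1}=S_k+s_k$, and $\bar K_{k+1}$ is the mean of $\bar K_k$ and $K_k$ with weights $S_k$ and $s_k$. Also,

$$J_{k+1}=J_k+V_k^2\Big(\frac1{S_k}-\frac1{S_{k+1}}\Big),\qquad D_{k+1}=D_k(1+\pi_ks_k),\qquad \pi_k=\frac1{S_k}+\frac{U_k^2}{J_k}. \tag{6}$$

For every $s\ge0$ we have $\operatorname{adj}(R_k+sv_kv_k^\top)v_k=d_k$. Together with (2) and (4), this gives

$$\theta_{k+1}=\theta_k+\frac{I_k}{D_{k+1}}\,d_k,\qquad d_k=J_ke_1+V_k(-\bar K_k,1)^\top. \tag{7}$$

Evaluating $R_n$ on the vector $(-K,1)$ gives, for every $K$,

$$J_n+S_n(\bar K_n-K)^2=J_0+S_0(\bar K_0-K)^2+\sum_{k<n}(K_k-K)^2s_k. \tag{8}$$

Let $\mathcal F_t=\sigma(x_0,\dots,x_t)$. By Bayes' formula, the conditional law of $\theta$ given $\mathcal F_t$ is $N(\hat\theta(t),R(t)^{-1})$. The increment $\hat\theta(t+1)-\hat\theta(t)$ is conditionally centred Gaussian, with covariance $R(t)^{-1}-R(t+1)^{-1}$. Finally, with $p_0=\mathbb P(|w_1|\ge1)$,

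$$\mathbb P(|x_{t+1}|\ge1\mid\theta,\mathcal F_t)\ge p_0. \tag{9}$$

**Proof of Proposition 3.** The martingale $\hat\theta(t)$ converges to some $\theta_\infty$, and $R(t)^{-1}$ decreases to some matrix $\Sigma$. Given $\mathcal F_\infty$, the law of $\theta$ is $N(\theta_\infty,\Sigma)$. By (9), $S_k\to\infty$ and $|x_{t_k}|\ge1$ infinitely often. We may assume that $ab\ne0$.

Suppose first that $J_\infty=\infty$. By (4), the conditional variance $1/J_k$ of $b$ tends to zero. Hence $b_\infty=b\neq0$ and $\theta_\infty\in\mathcal D$. So $K_k$ converges, and its weighted mean $\bar K_k$ has the same limit. Now (4) gives $\Sigma=0$, and $\theta_\infty=\theta$.

Suppose next that $J_\infty<\infty$. The off-diagonal entry $-\bar K_k/J_k$ of $R_k^{-1}$ converges, so $\bar K_k$ has a finite limit $K_\infty$. Then

$$\Sigma=J_\infty^{-1}(-K_\infty,1)^\top(-K_\infty,1).$$

Thus $\theta-\theta_\infty$ is a.s. a non-zero multiple of $(-K_\infty,1)$. In particular, $f:=a+bK_\infty$ equals $a_\infty+b_\infty K_\infty$. Taking $K=\bar K_n$ in (8) and using Fatou's lemma, we obtain

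$$\sum_k(K_k-K_\infty)^2s_k<\infty.$$

Along the indices with $|x_{t_k}|\ge1$, it follows that $K_k\to K_\infty$, $U_k\to0$ and $f_k\to f$. Since $|f_k|<1$, we get $|f|\le1$.

We must exclude $f=\pm1$. In that case $x_{t+1}=fx_t+w_{t+1}+\epsilon_t$ with $\sum\epsilon_t^2<\infty$, so

$$f^tx_t=\sum_{s\le t}f^sw_s+o(\sqrt t).$$

Kolmogorov's zero-one law, applied to each of the two signs, gives a subsequence along which $x_{t_k}^2/t_k\to\infty$. Put $\bar f_k=a_k+b_k\bar K_k$. The first row of (2) yields

$$S_k(f\bar f_k-1)=O(1)+\frac12\Big(x_{t_k}^2-\sum_{t<t_k}(x_{t+1}-fx_t)^2\Big).$$

The last sum is asymptotic to $t_k$. So $f\bar f_k>1$ eventually along the subsequence. On the other hand, $F(\theta_k,K_k)=0$ gives

$$|b_kf_k|\le\frac{1-f_k^2}2\le1-ff_k.$$

Along the subsequence, $U_k\to0$ and $|f_k|\to1$. Hence

$$f\bar f_k-1=-(1-ff_k)-fb_kU_k<0$$

eventually, which is a contradiction.

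Thus $|f|<1$. So $\theta_\infty\in\mathcal D$, and the whole sequence $K_k$ converges to $\kappa(\theta_\infty)=K_\infty$. If $a_\infty=0$, then $K_\infty=f=0$, and so $a=0$, which is excluded. Since $\theta_\infty\ne\theta$, Lemma 2(iii) gives $K_\infty\ne K^*$. This proves (i) and (iii).

In both cases, $x_{t+1}=f(t)x_t+w_{t+1}$, where $f(t)$ converges to $f=a+bK_\infty\in(-1,1)$. It follows that $x_t^2=O(\log t)$ and $\sum_{t<T}x_t^4=O(T)$. Square the recursion and sum it. The strong law for martingales then gives $T^{-1}\sum_{t<T}x_t^2\to1/(1-f^2)$, which proves (ii). ∎

This proof, together with (8) for $K=K_\infty$, also shows that a.s.

$$x_t^2=O(\log t),\qquad \sum_{t<T}x_t^4=O(T),\qquad S_k\asymp t_k,\qquad J_k=o(S_k). \tag{10}$$

Consequently $\operatorname{tr}R_k^{-1}=O(1/J_k)$. The Gaussian tail bound and the Borel–Cantelli lemma give

$$|\theta_k-\theta|^2=O(J_k^{-1}\log k)\quad\text{a.s.} \tag{11}$$

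The next two proofs share a localization. Cover $\mathcal D\cap\{a\ne0\}$ by countably many open discs $\Delta$, such that the closed concentric disc $2\Delta$ of twice the radius lies in this set. It suffices to work on $\{\theta_\infty\in\Delta\}$ for one such disc. Fix $\rho<1$ strictly larger than the maximum of $|\theta'\cdot(1,\kappa(\theta'))|$ on $2\Delta$.

Let $\eta>0$ be small. By Lemma 2(ii),

$$c\le|\nabla\kappa(\theta')\cdot(-\bar K,1)|\le C\qquad\text{if }\theta'\in2\Delta,\quad|\kappa(\theta')-\bar K|\le3\eta. \tag{12}$$

The positive constants $c,C$ may change from line to line. In (12), and in terms written $C\eta$, they do not depend on $\eta$. Constants in almost sure asymptotic estimates may be random.

Call $k$ *regular* if $\theta_k\in\Delta$ and $|U_k|+J_k/S_k\le\eta$. This is an $\mathcal F_{t_k}$-measurable condition. On $\{\theta_\infty\in\Delta\}$, all large $k$ are regular. For regular $k$, put $c_k=\nabla\kappa(\theta_k)\cdot(-\bar K_k,1)$. By (7) and (12),

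$$Z_k=J_k\,\partial_a\kappa(\theta_k)+c_kV_k,\qquad |d_k|+|V_k|\le C(J_k+|Z_k|),\qquad |d_k|\le C\eta S_k. \tag{13}$$

Define

$$\mathcal Z(\theta',R)=\nabla\kappa(\theta')^\top(\operatorname{adj}R)\,(1,\kappa(\theta'))^\top,$$

so that $Z_k=\mathcal Z(\theta_k,R_k)$. Let $g(\tau)=\kappa(\theta_k+\tau d_k)-K_k$. If $R'=R_k+sv_kv_k^\top$ has parameters $S',\bar K',J'$, then $(\operatorname{adj}R')v_k=d_k$ gives the exact identity

$$\mathcal Z(\theta_k+\tau d_k,R')=g'(\tau)+\chi(\tau)g(\tau),\qquad \chi(\tau)=S'\,\nabla\kappa(\theta_k+\tau d_k)\cdot(-\bar K',1). \tag{14}$$

Note that $g(0)=0$ and $g'(0)=Z_k$.

**Proof of Proposition 6.** Bounded gaps correspond to $p=0$. Let $E$ be the event that $\theta_\infty\in\Delta$ and

- $J_\infty=\infty$, if $p=0$;
- $J_k>k^{p/2+\varepsilon_0}$ for all large $k$, if $p>0$.

We show that $\mathbb P(E)=0$. On $E$ we have $\theta_\infty=\theta$, $\sqrt{\ell_k}/J_k\to0$ and $S_k\asymp k\ell_k$. Write $\mathbb E_k$ for expectation given $\mathcal F_{t_k}$.

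*Step 1: a recursion for $Z_k$.* Put $\xi_k=S_kI_k/D_{k+1}$, so that $\theta_{k+1}-\theta_k=\xi_kd_k/S_k$. Between $t_k$ and $t_{k+1}$, the martingale $\hat\theta(t)$ moves parallel to $d_k$. Thus $\xi_k$ is a sum of increments $\xi(t)$, $t_k\le t<t_{k+1}$. Given $\mathcal F_t$, the increment $\xi(t)$ is centred Gaussian with variance

$$\frac{S_k^2x_t^2}{\det R(t)\det R(t+1)}\le\frac{x_t^2}{J_k^2}. \tag{15}$$

Let $\xi_k^*$ be the largest modulus of their partial sums. By (10), $s_k\le\ell_k\log^2k$ for large $k$. The exponential martingale inequality and the Borel–Cantelli lemma then give

$$\xi_k^*\le\frac{\sqrt{\ell_k}\log^2k}{J_k}\quad\text{for all large }k. \tag{16}$$

Suppose that $k$ is regular and $\theta_{k+1}\in\Delta$. Put $h=|d_k|/S_k\le C\eta$ and $\tau=\xi_k/S_k$, and take $R'=R_{k+1}$ in (14). Taylor's formula gives

$$g(\tau)=Z_k\tau+O(h^2\xi_k^2),\qquad g(\tau)=O(h|\xi_k|),$$

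$$g'(\tau)=Z_k+g''(0)\tau+O(S_kh^3\xi_k^2),\qquad \chi(\tau)=c_kS_k+O(S_kh|\xi_k|+s_k).$$

Therefore

$$Z_{k+1}=Z_k+\Big(c_kZ_k+\frac{g''(0)}{S_k}\Big)\xi_k+O(S_kh^2\xi_k^2+s_kh|\xi_k|),\qquad \frac{|g''(0)|}{S_k}\le CS_kh^2.$$

We distinguish two cases, using (13).

- If $|Z_k|\ge J_k$, then $S_kh^2\le C\eta|Z_k|$ and $h\le C|Z_k|/S_k$. We set $\lambda_k=c_k+g''(0)/(S_kZ_k)$.
- If $|Z_k|<J_k$, then $h\le CJ_k/S_k$. We set $\lambda_k=c_k$.

In both cases $\lambda_k$ is $\mathcal F_{t_k}$-measurable, and $c\le|\lambda_k|\le C$ with constants independent of the small number $\eta$. Since $J_{k+1}\ge J_k$, the ratio $Y_k=|Z_k|/J_k$ satisfies

$$Y_{k+1}\le\Big(|1+\lambda_k\xi_k|+C\eta\xi_k^2+C|\xi_k|\frac{s_k}{S_k}\Big)Y_k+C\,\frac{J_k|\xi_k|+J_k\xi_k^2+s_k|\xi_k|}{S_k}.$$

On $E$, the last term is $O(k^{-1}\log^4k)$ by (16). Put $\gamma=9/10$ and

$$\Psi_k(y)=\big(\max(|1+\lambda_ky|,\tfrac12)+C\eta y^2\big)^\gamma.$$

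On $E$, for all large $k$, we obtain

$$Y_{k+1}^\gamma\le\Psi_k(\xi_k)\Big(1+C|\xi_k|\frac{s_k}{S_k}\Big)Y_k^\gamma+Ck^{-\gamma}\log^4k. \tag{17}$$

Since $\gamma<1$ and $\eta$ is small, expansion at zero gives a constant $\delta>0$ such that

$$\Psi_k(y)\le1+\gamma\lambda_ky-\delta y^2+C\min(y^2,|y|^3),\qquad y\in\mathbb R. \tag{18}$$

The second factor in (17) is negligible, because on $E$

$$\sum_{k\le n}|\xi_k|\frac{s_k}{S_k}=o(\log n). \tag{19}$$

For $p>0$, this holds because $\xi_k\to0$ and $\sum_{k\le n}s_k/S_k=O(\log n)$. For $p=0$, use $|\xi_k|\le|I_k|/J_k$ and

$$|I_k|\le C\sum_{t_k\le t<t_{k+1}}(x_t^2+w_{t+1}^2).$$

By (10), $\sum_{k\le n}|I_k|s_k=O(n)$. Partial summation and $J_k\to\infty$ then give (19).

*Step 2: comparison with a positive martingale.* We construct positive $\mathcal F_{t_{k+1}}$-measurable variables $B_k$, with $\mathbb E_kB_k=1$, having the following property. On $E$, for every $\varepsilon>0$ there is a random $k_0$ such that

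$$\prod_{i=j}^n\Psi_i(\xi_i)\le n^\varepsilon\prod_{i=j}^nB_i,\qquad k_0\le j\le n. \tag{20}$$

We set $B_k=1$ when $k$ is not regular.

Let $p>0$, and fix a small $\varepsilon_1>0$. Define $\tilde\xi_k$ by adding the increments $\xi(t)$ in order, retaining an increment only if both it and the current retained sum have modulus at most $\varepsilon_1$. By conditional symmetry, $\mathbb E_k\tilde\xi_k=0$. Also $|\tilde\xi_k|\le2\varepsilon_1$, so we may put $B_k=1+\gamma\lambda_k\tilde\xi_k$. On $E$ we have $\xi_k^*\to0$. Hence eventually $\tilde\xi_k=\xi_k$ and, by (18), $\Psi_k(\xi_k)\le B_k$. This proves (20).

Let $p=0$, and put $B_k=\Psi_k(\xi_k)/\mathbb E_k\Psi_k(\xi_k)$. Write $X_k=1+|x_{t_k}|$. Given $\mathcal F_{t_k}$, the coefficient $\theta\cdot v_k$ is Gaussian with bounded mean and variance. Since the gaps are bounded, (15) yields

$$\mathbb E_k\xi_k^2\le C\frac{X_k^2}{J_k^2},\qquad \mathbb E_k|\xi_k|^3\le C\frac{X_k^3}{J_k^3}.$$

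The first increment alone gives

$$\mathbb E_k\xi_k^2\ge\frac{x_{t_k}^2}{J_k^2(1+\pi_kx_{t_k}^2)}\ge\frac c{J_k^2}\mathbf 1_{\{|x_{t_k}|\ge1\}}.$$

Fix $M\ge1$. By (18) and $J_k\to\infty$, on $E$ and for large $k$,

$$\log\mathbb E_k\Psi_k(\xi_k)\le\frac{\Xi_k}{J_k^2},\qquad \Xi_k=-\delta_1\mathbf 1_{\{|x_{t_k}|\ge1\}}+\frac{\delta_1p_0}4+C(|x_{t_k}|-M)_+^2.$$

Here $\delta_1>0$ and $C$ do not depend on $M$.

Put $y_t=(|x_t|-M)_+$ and $\bar w_t=(|w_t|-(1-\rho)M)_+$. For large $t$ we have $y_{t+1}\le\rho y_t+\bar w_{t+1}$, and hence

$$y_{t+1}^2\le\rho y_t^2+\frac{\bar w_{t+1}^2}{1-\rho}.$$

Sum this inequality and use $y_t^2=O(\log t)$. With $\ell=\sup_k\ell_k$, we get, for large $j\le m\le n$,

$$\sum_{i=j}^m\Xi_i\le O(\log n)+\delta_1\sum_{i=j}^m\Big(\frac{p_0}2-\mathbf 1_{\{|x_{t_i}|\ge1\}}\Big)+\sum_{t_j<t\le t_m}\Big(C\bar w_t^2-\frac{\delta_1p_0}{4\ell}\Big).$$

Choose $M$ so large that the terms of the last sum have negative mean. By this choice and (9), there is $\sigma>0$ such that each term $H$ of either sum satisfies $\mathbb E[e^{\sigma H}\mid\text{past}]\le1$. So each sum exceeds $4\sigma^{-1}\log n$ with probability at most $n^{-4}$. A union bound over $j,m$ and the Borel–Cantelli lemma show that the right side is at most $C\log n$, uniformly in $j$ and $m$.

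The weights $J_i^{-2}$ are non-increasing, so Abel summation gives

$$\sum_{i=j}^n\frac{\Xi_i}{J_i^2}\le\frac{C\log n}{J_j^2}.$$

Since $J_j\to\infty$, this proves (20).

*Step 3: the contradiction.* Put

$$W_n=\sum_{1\le j<n}j^{-1-\varepsilon}\prod_{j<i<n}B_i.$$

Then $W_n+\sum_{j\ge n}j^{-1-\varepsilon}$ is a positive martingale, so $W_n$ is a.s. bounded. Iterate (17), using (19) and (20). On $E$ we obtain

$$Y_n^\gamma=O(n^{1-\gamma+4\varepsilon}W_n).$$

For small $\varepsilon$, this gives $Y_n=O(n^{1/5})$. By (13), $|V_n|=O(J_nS_n^{1/5})$. Now (6) implies

$$\frac1{J_n}-\frac1{J_{n+1}}\le CS_n^{2/5}\Big(\frac1{S_n}-\frac1{S_{n+1}}\Big)\le C\big(S_n^{-3/5}-S_{n+1}^{-3/5}\big).$$

Summing to infinity, and using $J_\infty=\infty$, we find $J_n\ge cS_n^{3/5}$.

Insert this in (11), and apply (8) with $K=K^*$. Since $S_{k+1}/S_k$ is bounded,

$$J_n\le C+C\log n\sum_{k<n}s_kS_k^{-3/5}=O(S_n^{2/5}\log n).$$

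The two bounds on $J_n$ are incompatible. Hence $\mathbb P(E)=0$. ∎

To prove Proposition 7, we must rule out cancellations in (14). We use the following inequality of Carbery and Wright [5, Theorem 8]. There is a universal constant $C$ such that every non-zero polynomial $\Pi$ of degree at most $r$, in any finite number of independent standard normal variables, satisfies

$$\mathbb P\big(|\Pi|\le\varepsilon\|\Pi\|_2\big)\le Cr\varepsilon^{1/r},\qquad\varepsilon>0. \tag{21}$$

We also need a lower bound for certain $L^2$ norms.

**Lemma 9.** *For $\rho<1$ there are $m_*$ and $c>0$ with the following property. Let $m\ge m_*$, $|f|\le\rho$, $|y_1|\le1$ and $y_{i+1}=fy_i+w_{i+1}$. Put $s=\sum_{i=1}^my_i^2$ and $N=\sum_{i=1}^my_iw_{i+1}$. Then every polynomial $\Pi$ of degree at most $10$ satisfies*

$$\|\Pi(s,N)\|_2\ge c\max_{|y|\le\sqrt m}\Big|\Pi\Big(\frac m{1-f^2},y\Big)\Big|.$$

**Proof.** We have

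$$(1-f^2)s-m=\sum_{i=1}^m(w_{i+1}^2-1)+2fN+y_1^2-y_{m+1}^2.$$

The two martingales on the right are orthogonal, and their increments have uniformly bounded fourth moments. Consider any sequence of parameters with $m\to\infty$ and $f$ convergent. By the martingale central limit theorem,

$$m^{-1/2}\big(s-m/(1-f^2),\,N\big)$$

converges in law to a non-degenerate Gaussian vector.

Suppose the lemma fails. Then there are polynomials in these normalized variables, of degree at most $10$, whose maximum modulus on $[-1,1]^2$ is one and whose $L^2$ norms tend to zero. A subsequence converges to a non-zero polynomial. By Fatou's lemma, this polynomial vanishes a.s. at the Gaussian limit, which is impossible. ∎

**Proof of Proposition 7.** We now condition on $\mathcal G_k=\sigma(\theta,\mathcal F_{t_k})$. Call $k$ *good* if it is regular, $|\theta\cdot v_k|\le\rho$ and $\ell_k>m_*$. On $\{\theta_\infty\in\Delta\}$, all large $k$ are good. For good $k$ we have $a_kb_k\ne0$, and so $K_k\neq0$.

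*Step 1: a polynomial substitute for $\mathcal Z$.* In this step, $(a,b)$ denotes a variable point $\theta'\in\mathcal D$. By Lemma 2(i), $\nabla\kappa$ is a continuous positive multiple of the cubic polynomial vector

$$\nu=ab\,\nabla A-A\,\nabla(ab).$$

Put $(\alpha,\beta)=\nu^\top\operatorname{adj}R$ and

$$Q(\theta',R)=\alpha\beta A+(\alpha^2-\beta^2)ab.$$

This polynomial has degree at most $8$ in $\theta'$ and at most $2$ in $R$. By (5),

$$(\alpha+\beta\kappa)(\beta-\alpha\kappa)=\mu Q.$$

Up to the same continuous positive multiple, the first factor is $\mathcal Z(\theta',R)$. By (4), the second factor is

$$S\,\big(\nabla\kappa\cdot(-\bar K,1)\big)(1+\kappa\bar K)-J\kappa\,\partial_a\kappa.$$

Thus (12) gives, for small $\eta$,

$$|Q(\theta',R)|\asymp S\,|\mathcal Z(\theta',R)|\qquad\text{if }\theta'\in2\Delta,\quad|\kappa(\theta')-\bar K|+J/S\le3\eta. \tag{22}$$

Let $q_k=|Q(\theta_k,R_k)|$. For good $k$, define

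$$\Pi(s,I)=(1+\pi_ks)^8\,Q\Big(\theta_k+\frac{I\,d_k}{D_k(1+\pi_ks)},\ R_k+sv_kv_k^\top\Big).$$

This is a polynomial of degree at most $10$ with $\mathcal G_k$-measurable coefficients. By (6) and (7),

$$q_{k+1}=(D_k/D_{k+1})^8\,|\Pi(s_k,I_k)|. \tag{23}$$

*Step 2: a deterministic bound.* Put $m=\ell_k-1$. We claim that, for every $s\ge m$,

$$\max_{|I|\le\sqrt m}|\Pi(s,I)|\ge c\,q_k\frac{\sqrt m}{J_k}, \tag{24}$$

and that the left side is positive even if $q_k=0$.

Let $R'=R_k+sv_kv_k^\top$, with parameters $S',\bar K',J'$ and determinant $D'$. We have

$$\frac{m|d_k|^2}{D'^2}\le\frac{s|d_k|^2}{D_kD'}=\operatorname{tr}(R_k^{-1}-R'^{-1})\le\operatorname{tr}R_0^{-1}.$$

Choose a small constant $\eta'\le1$, and put $\tau_0=\eta'\sqrt m/D'$. For $|\tau|\le\tau_0$ we then have $\theta_k+\tau d_k\in2\Delta$ and $|g(\tau)|\le\eta$. Moreover, $\bar K'$ lies between $\bar K_k$ and $K_k$, and

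$$\frac{J'}{S'}\le\frac{J_k+sU_k^2}{S_k+s}\le\eta.$$

So (22) applies to $(\theta_k+\tau d_k,R')$, and $|\chi(\tau)|\ge cS'$ in (14). The maxima below are over $|\tau|\le\tau_0$.

The function $\Phi(\tau)=F(\theta_k+\tau d_k,K_k)$ is a polynomial of degree at most two. Write $\theta_k+\tau d_k=(a',b')$ and $z'=a'+ib'$. Subtracting $F((a',b'),\kappa(a',b'))=0$, we find

$$\Phi=-g\Lambda,\qquad\Lambda=|1-z'^2|+a'b'g.$$

For small $\eta$ we have $\Lambda\asymp1$, and $|\Lambda'|\le C|d_k|\le C/\tau_0$. Markov's inequality for the derivative of the polynomial $\Phi$ therefore gives

$$\max|g'|\le\frac C{\tau_0}\max|g|.$$

In particular, $\max|g|\ge c\tau_0|Z_k|$. At a point where $|g|$ is maximal,

$$|g'+\chi g|\ge(cS'-C/\tau_0)\max|g|.$$

If $S'\tau_0$ exceeds a large constant, it follows that

$$\max|g'+\chi g|\ge cS'\tau_0|Z_k|.$$

Otherwise the same bound holds, with a smaller $c$, by evaluating at $\tau=0$. Since

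$$S'\tau_0\ge\frac{\eta'\sqrt m}{J_k(1+\pi_ks)},$$

the bound (24) follows from (14) and (22).

To prove positivity, note that the zero set of $F(\cdot,K_k)$ is the conic

$$(a'+b'K_k)(b'-a'K_k)=-K_k.$$

As $K_k\ne0$, this conic contains no line. Hence $\Phi$ and $g$ do not vanish identically. Neither does $g'+\chi g$, by uniqueness for the linear equation $g'+\chi g=0$ with $g(0)=0$.

*Step 3: one update.* Let $k$ be good. Put $x=x_{t_k}$, $X_k=1+|x|$, $f=\theta\cdot v_k$ and $e=f-f_k=\sqrt{\pi_k}\,G_k$.

Given $\mathcal G_k$, the event $|x_{t_k+1}|\le1$ has probability at least $ce^{-X_k^2}$. Condition further on such a value $y_1=x_{t_k+1}$. In the notation of Lemma 9,

$$s_k=x^2+s,\qquad I_k=x(y_1-f_kx)+es+N.$$

By that lemma, the conditional $L^2$ norm of $\Pi(s_k,I_k)$ is at least

$$c\max_{|y|\le\sqrt m}|\Pi(s^*,I^*+y)|,$$

where $s^*=x^2+m/(1-f^2)\ge m$ and $|I^*|\le C(X_k^2+|e|m)$. For a polynomial of degree at most $10$, moving the centre of this interval from $I^*$ to $0$ multiplies the maximum by at most $C(1+|I^*|/\sqrt m)^{10}$.

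Let $\|\cdot\|_2$ denote the $L^2$ norm given $\mathcal G_k$. Step 2 shows that $\|\Pi(s_k,I_k)\|_2>0$ and

$$\log\|\Pi(s_k,I_k)\|_2\ge\log\frac{q_k\sqrt{\ell_k}}{J_k}-C\big(X_k^2+\log(1+G_k^2)+\log(1+\pi_k\ell_k)\big). \tag{25}$$

Given $\mathcal G_k$, both $s_k$ and $I_k$ are polynomials of degree at most two in the new noise variables. Also, $s_k$ has conditional mean at least $\ell_k-1$. By (21), $q_{k+1}>0$ a.s., and the variable

$$\zeta_k=\log^+\frac{\|\Pi(s_k,I_k)\|_2}{|\Pi(s_k,I_k)|}+\log^+\frac{\ell_k}{s_k}$$

satisfies $\mathbb E[\zeta_k^2\mid\mathcal G_k]\le C$. Set $\zeta_k=0$ when $k$ is not good. By (6),

$$\log(1+\pi_k\ell_k)\le\log(D_{k+1}/D_k)+\zeta_k.$$

Combining this with (23) and (25), we obtain, for all large $k$,

$$\log\frac{q_{k+1}}{q_k}\ge\log\frac{\sqrt{\ell_k}}{J_k}-C\Big(X_k^2+\log(1+G_k^2)+\log\frac{D_{k+1}}{D_k}+\zeta_k\Big). \tag{26}$$

*Step 4: summation.* The strong law for martingales gives $\sum_{k<n}\zeta_k=O(n)$. For good $k$, the variable $x_{t_{k+1}}-f^{\ell_k}x_{t_k}$ is conditionally centred Gaussian, with variance at most $1/(1-\rho^2)$. Hence

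$$x_{t_{k+1}}^2\le\rho x_{t_k}^2+C\omega_k^2,$$

where the $\omega_k$ are independent standard normal variables. It follows that $\sum_{k<n}X_k^2=O(n)$. Finally, (10) shows that $q_n$ and $D_n$ are $O(t_n^2)$. Summing (26) proves the proposition. ∎

**Proof of Theorem 4.** Part (i) follows from Propositions 3 and 6, since $K^*$ is the unique minimizer of $\Gamma_\theta$.

For (ii), Fatou's lemma gives

$$\liminf_{n\to\infty}\frac1n\sum_{k<n}\log(1+G_k^2)<\infty\quad\text{a.s.}$$

Since $J_k$ is non-decreasing and $\log t_n=O(n)$, Proposition 7 shows that, along a subsequence,

$$\log J_n\ge\frac1{2n}\sum_{k<n}\log\ell_k-O(1).$$

The right side tends to infinity. So $J_\infty=\infty$, and Proposition 3 applies. ∎

**Proof of Theorem 5.** The case $p=0$ follows from Proposition 6 and Theorem 4(i). Let $p>0$. Then $\theta_k\to\theta$ and $t_k\asymp k^{1+p}$. Since $G_k^2=O(\log k)$ a.s., Proposition 7 gives

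$$\log J_n\ge\frac p2\log n-O(\log\log n). \tag{27}$$

Together with Proposition 6, this proves the first assertion.

The relation $F(\theta,K^*)=0$ yields the identity

$$x^2+u^2+\Gamma^*(ax+bu)^2-\Gamma^*x^2=(1+b^2\Gamma^*)(u-K^*x)^2.$$

Sum it along (1), and apply the strong law to the martingale terms. We get

$$\operatorname{Reg}(T)=(1+b^2\Gamma^*)\sum_{t<T}(u_t-K^*x_t)^2+O(\sqrt T\log T). \tag{28}$$

For $t_n\le T<t_{n+1}$, the estimates (10), (11) and (27) bound the sum in (28) by

$$\sum_{k\le n}(K_k-K^*)^2s_k\le n^{1+p/2+o(1)}.$$

This gives the upper bound on the regret.

For the lower bound, fix $\varepsilon\in(0,1/4)$. Let $k(m)$ be the first $k\in[2^m,2^{m+1})$ with $J_k\le k^{p/2+\varepsilon}$, if there is one. By Proposition 6, $k(m)$ exists for infinitely many $m$.

Given $\mathcal F_{t_k}$, the variables $b$ and $f_k^*=a+b\bar K_k$ are independent by (4), and $b$ is Gaussian with variance $1/J_k$. For fixed $f_k^*$, formula (3) shows that $F(\theta,\bar K_k)$ is affine in $b$, with slope $f_k^*(1+\bar K_k^2)$. Since $k(m)$ is a stopping index, the probability that it exists and satisfies

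$$|F(\theta,\bar K_{k(m)})|\le m^{-2}\,|f^*_{k(m)}|\,J_{k(m)}^{-1/2}$$

is at most $m^{-2}$. By the Borel–Cantelli lemma, this happens only finitely often.

Now $f_k^*\to a+bK^*\neq0$ and $|F(\theta,\bar K_k)|\le C|\bar K_k-K^*|$. Hence, for infinitely many $k$,

$$(\bar K_k-K^*)^2\ge c\,k^{-p/2-\varepsilon}\log^{-4}k.$$

By (8), the sum in (28) at $T=t_k$ is then at least $c\,k^{1+p/2-2\varepsilon}$. This dominates the error term in (28). Letting $\varepsilon\downarrow0$ completes the proof. ∎

## 4. Examples

We apply the results to two families of update times. All statements hold $\mathbb P_\theta$-almost surely for Lebesgue almost every $\theta$.

### 4.1. Periodic and nearly periodic updates

Let $t_k=Lk$ for a fixed integer $L\ge1$. The case $L=1$ is the classical regulator. It stabilizes the system, and its estimates converge to a point $\theta_\infty\neq\theta$ on the curve of equilibria described in the Introduction. By Proposition 3 and Theorem 4(i), its average cost converges to

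$$\Gamma_\theta(K_\infty)=\Gamma_{\theta_\infty}\big(\kappa(\theta_\infty)\big)>\Gamma^*.$$

Thus the regulator pays exactly the cost that its limiting model declares optimal, and this cost is strictly larger than the true optimum. No choice of $L$, $\theta_0$ or $R_0$ changes the conclusion.

If instead $\ell_k=\lceil\log\log(k+3)\rceil$, then Theorem 4(ii) applies. Both coefficients are identified, and the average cost converges to $\Gamma^*$.

### 4.2. Polynomial update times

Let $t_k=\lfloor k^{1/\vartheta}\rfloor$ with $0<\vartheta\le1$, so that there are about $T^\vartheta$ updates before time $T$. Theorem 5, with $p=1/\vartheta-1$, gives

$$\limsup_{T\to\infty}\frac{\log\max(\operatorname{Reg}(T),1)}{\log T}=\frac{1+\vartheta}2.$$

On the logarithmic scale, the upper envelope of the regret is therefore the geometric mean of the horizon and the number of updates. Updating at the perfect squares gives the exponent $3/4$. As $\vartheta\downarrow0$, the exponent tends to $1/2$, the optimal minimax exponent of Simchowitz and Foster [18].
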